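\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\1}{\mathbf 1}

\title[A short proof for Erd\H{o}s Problem 1061]
{A short proof of Li's theorem on Erd\H{o}s Problem 1061}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(x)$ count the pairs of positive integers with $a+b\le x$ and
$\sigma(a)+\sigma(b)=\sigma(a+b)$.  Erd\H{o}s asked whether $S(x)$ grows
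linearly, and Li recently proved that $S(x)/(x(\log x)^R)\to\infty$ for
every $R>0$.  We give a short proof of this theorem.  We keep Li's reduction
to two equations in six primes, and we also use Bienvenu's
higher-dimensional Siegel--Walfisz theorem.  The new ingredient is an
integral solution of the two equations by cross products.  It produces
enough admissible systems of linear forms directly, with no lattice-index
calculation, parameter sieve, overlap estimate or amplification step.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the divisors of $n$.  Call $(a,b)\in\N^2$ a
\emph{solution} if $\sigma(a)+\sigma(b)=\sigma(a+b)$, and put
\[
 S(x)=\#\{\text{solutions }(a,b):a+b\le x\}.
\]
Erd\H{o}s asked how large $S(x)$ is, and whether it is asymptotic to a
constant multiple of $x$; see \cite[B15]{Guy} and
\cite[Problem~1061]{Bloom}.  Li \cite[Theorem~1.1]{Li} answered the second
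question with the following theorem, of which we give a simpler proof.

\begin{theorem}[Li]\label{thm:main}
Let $R>0$.  Then
\[
 \lim_{x\to\infty}\frac{S(x)}{x(\log x)^R}=+\infty.
\]
Hence no asymptotic formula $S(x)\sim Cx$ can hold.
\end{theorem}

As in \cite{Li}, the solutions are obtained by multiplying coprime pairs,
called \emph{cores}, by $3600$.  Theorem~\ref{thm:main} follows at once from
the next statement, which also contains Li's two-height core theorem
\cite[Theorem~1.3]{Li}.

\begin{theorem}[Core theorem]\label{thm:cores}
Let $R>0$, and let $Y$ be sufficiently large in terms of $R$.  There are at
least $Y(\log Y)^R$ coprime pairs $(u,v)\in\N^2$ with $Y/2\le u+v\le Y$ such
that $(3600u,3600v)$ is a solution and $(u,v)$ is not.
\end{theorem}

We quote two results.  One is the prime number theorem in a fixed arithmetic
progression.  The other is Bienvenu's theorem \cite{Bienvenu} on prime values
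of linear forms with polylogarithmic coefficients, stated in
Section~\ref{sec:primes}.  It extends the work of Green, Tao and Ziegler
\cite{GreenTao,GreenTaoMobius,GreenTaoZiegler}, and it is the deep input in
\cite{Li} as well.  No result of \cite{Li} is assumed.

Li's proof is the only earlier one that we know, and the strategy here is
due to Li.  This includes the coefficient triple and the reduction in
Section~\ref{sec:friendly}, the idea of applying Bienvenu's theorem on the
planes of a ruling of the resulting quadric, and the union bound for the
local factors.  Our contribution is formula \eqref{eq:ruling}, which writes
planes of that ruling in the original coordinates, and the choice of its
parameters.  The formula has no denominators, because it uses three variables
to describe a two-dimensional plane.  The table shows the effect on the
argument.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
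\begin{tabular}{>{\raggedright\arraybackslash}p{0.48\textwidth}>{\raggedright\arraybackslash}p{0.44\textwidth}}
\toprule
Step in \cite{Li}&Replacement\\
\midrule
Fifteen determinants (\S3, Appendix A)&One subsum test (Lemma~\ref{lem:complexity})\\
Integral lifts, lattice indices, reduced bases (\S4)&Formula \eqref{eq:ruling}\\
Good denominators and parameter sieve (\S5)&Three primes as parameters\\
Zero-form criteria and special fibres (\S6)&Three coefficients of one form (Lemma~\ref{lem:local})\\
Overlap estimates (\S\S7--8)&No overlaps occur (Lemma~\ref{lem:disjoint})\\
Coprime multipliers and sum over scales (\S9)&Not needed\\
\bottomrule
\end{tabular}
\end{center}
The count is easy to describe.  Up to logarithms, we use $H^3$ planes, each
carrying $HT^2$ prime points, and each point gives a solution of size about
$H^3T^2$.  The number of solutions thus exceeds their size by a factor $H$,
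and $H$ may be any fixed power of $\log T$.

Throughout, $\cdot$ and $\times$ are the scalar and cross products on $\R^3$,
subscripts denote coordinates, $\1=(1,1,1)$, and $\ell$ is a prime.  Implied
constants are absolute unless a subscript shows otherwise.  The absolute
constant $\delta$ of Lemma~\ref{lem:arch} is fixed first, then $R$, and
finally $Y$ tends to infinity.

\section{Three friendly coefficients}\label{sec:friendly}

Li's triple consists of
\[
 3600\cdot15=2^43^35^3,\qquad
 3600\cdot31=2^43^25^2\cdot31,\qquad
 3600\cdot508=2^63^25^2\cdot127.
\]
Their divisor sums are $31\cdot40\cdot156$, $31\cdot13\cdot31\cdot32$ and
$127\cdot13\cdot31\cdot128$.  Each of the three numbers $m$ therefore has
$\sigma(m)/m=806/225$.  Put
\[
 E=\operatorname{diag}(15,31,-508),\qquad e=E\1=(15,31,-508),
\]
and consider, for $p,q\in\R^3$, the equations
\begin{equation}
 Ep\cdot q=0,\qquad e\cdot(p+q+\1)=0.\label{eq:system}
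\end{equation}

\begin{lemma}[Six primes give a solution]\label{lem:six}
Suppose that $p,q$ satisfy \eqref{eq:system} and that their coordinates are
six distinct primes greater than $127$.  Let $u=15p_1q_1$ and $v=31p_2q_2$.
Then $u$ and $v$ are coprime and $u+v=508p_3q_3$.  Moreover
$(3600u,3600v)$ is a solution and $(u,v)$ is not.
\end{lemma}

\begin{proof}
Coprimality is clear, and the formula for $u+v$ is the first equation.  The
sum of the two equations is $E(p+\1)\cdot(q+\1)=0$.  Since $\sigma$ is
multiplicative,
\[
 \sigma(3600u)+\sigma(3600v)-\sigma(3600(u+v))
 =3600\,\frac{806}{225}\,\bigl(E(p+\1)\cdot(q+\1)\bigr)=0.
\]
Finally, $\sigma(u)/u$ and $\sigma(v)/v$ are at most
$\frac85(\frac{128}{127})^2<\frac74$, whereas
$\sigma(u+v)\ge\frac74(u+v)$ because $4\mid u+v$.
\end{proof}

\section{An integral ruling of the quadric}\label{sec:ruling}

Given a parameter $w\in\Z^3$ and a variable $n\in\R^3$, define
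\begin{equation}
 z=e\times w,\qquad c=E(z+\1),\qquad
 p=c\times n-\1,\qquad q=w\times Ep.\label{eq:ruling}
\end{equation}
For fixed $w$, the map $\Psi_w(n)=(p,q)$ is a system of six affine forms in
$n$ with integer coefficients.  Since $Ez\cdot\1=z\cdot e=0$ and
$w\times(-e)=z$, we have
\begin{equation}
 c_1+c_2+c_3=-462,\qquad \Psi_w(0)=(-\1,z).\label{eq:basic}
\end{equation}

\begin{lemma}[The ruling identity]\label{lem:identity}
Every value of $\Psi_w$ satisfies \eqref{eq:system}.
\end{lemma}

\begin{proof}
The vector $q=w\times Ep$ is orthogonal to $Ep$.  The triple product rule
gives
\[
 e\cdot q=(e\times w)\cdot Ep=Ez\cdot p=Ez\cdot(p+\1).
\]
Hence $e\cdot(p+q+\1)=(e+Ez)\cdot(p+\1)=c\cdot(c\times n)=0$.
\end{proof}

\subsection{A positive region}

We work near multiples of the vectors $w^*=(-1,-2,33)$ and $n^*=(-1,1,1)$.
At $(w^*,n^*)$, the terms of highest degree in $z$, $p$ and $q$ take the
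values
\begin{align*}
 z^*&=e\times w^*=(7,13,1),\\
 p^*&=Ez^*\times n^*=(911,403,508),\\
 q^*&=w^*\times Ep^*=14837\,(7,13,1).
\end{align*}
For $\delta,H,T>0$, consider the cube $\mathcal B_T=Tn^*+[0,\delta T]^3$ and
the parameters
\begin{equation}
 w=(-r_1,-2r_2,33r_3),\qquad
 r_1,r_2,r_3\in\Z\cap[H,(1+\delta)H].\label{eq:w}
\end{equation}

\begin{lemma}[Sizes of the forms]\label{lem:arch}
There is an absolute constant $\delta\in(0,1/100]$ for which the following
holds.  If $H,T\ge1/\delta$, $w$ satisfies \eqref{eq:w} and
$n\in\mathcal B_T$, then each coordinate of
\[
 \frac wH,\qquad \frac{z+\1}H,\qquad \frac p{HT},\qquad \frac q{H^2T}
\]
is within one per cent of the corresponding coordinate of $w^*$, $z^*$,
$p^*$, $q^*$ respectively.  In particular,
\begin{equation}
 127<HT<p_2<p_3<p_1<q_3<q_1<q_2\ll H^2T.\label{eq:order}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ruling}, the four vectors are fixed polynomial functions of
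$(w/H,n/T,1/H,1/T)$.  This point is within $O(\delta)$ of $(w^*,n^*,0,0)$,
where the polynomials take the values $w^*,z^*,p^*,q^*$.  None of these has a
zero coordinate, so the lemma follows by continuity.
\end{proof}

From now on $\delta$ is fixed and $H,T\ge1/\delta$.

\begin{lemma}[Finite complexity]\label{lem:complexity}
If $w$ satisfies \eqref{eq:w}, the linear parts of the six forms of $\Psi_w$
are pairwise linearly independent.
\end{lemma}

\begin{proof}
The linear parts are the coordinates of $P=c\times n$ and of $w\times EP$.
As $n$ ranges over $\R^3$, the vector $P$ fills the plane $c^\perp$.  If two
linear parts were dependent, they would therefore both vanish at some nonzero
$P\in c^\perp$.

Write $EP=(\lambda_1w_1,\lambda_2w_2,\lambda_3w_3)$.  Up to nonzero factors,
the values of the six linear parts are the six differences of the four
numbers $0,\lambda_1,\lambda_2,\lambda_3$.  Two differences vanish, so these
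numbers take at most two distinct values.  Thus the nonzero $\lambda_i$ are
all equal.  The equation $(z+\1)\cdot EP=c\cdot P=0$ now gives
\[
 \sum_{i\in I}w_i(z_i+1)=0,
 \qquad I=\{i:\lambda_i\ne0\}\ne\emptyset.
\]
By Lemma~\ref{lem:arch}, the three numbers $w_i(z_i+1)$ are within three per
cent of $-7H^2$, $-26H^2$ and $33H^2$, so no one or two of them have sum
zero.  Since $w\cdot z=0$, the sum of all three is $w_1+w_2+w_3>0$.  This is
a contradiction.
\end{proof}

\section{Good parameters and local admissibility}\label{sec:local}

Let $W=2\cdot3\cdot5\cdot31\cdot127$.  Let $\mathcal G_H$ be the set of
parameters \eqref{eq:w} in which $r_1,r_2,r_3$ are distinct primes congruent
to $1$ modulo $W$.  Each $w\in\mathcal G_H$ has pairwise coprime coordinates
and satisfies $w\equiv w^*\pmod W$.  By the prime number theorem in
progressions, $[H,(1+\delta)H]$ contains $\gg H/\log H$ such primes when $H$
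is large, and then
\begin{equation}
 \#\mathcal G_H\gg(H/\log H)^3.\label{eq:many}
\end{equation}

The local factor at $\ell$ of a system $\Psi=(\psi_1,\dots,\psi_6)$ of
integer affine forms in three variables is
\[
 \beta_\ell=\Bigl(1-\frac1\ell\Bigr)^{-6}\,
 \frac{\#\{n\in\F_\ell^3:\psi_1(n)\cdots\psi_6(n)\ne0\}}{\ell^3}.
\]
The system is \emph{admissible} if its linear parts are pairwise linearly
independent and every $\beta_\ell$ is positive.  In that case
$\prod_\ell\beta_\ell$ converges
\cite[Definition~1.1 and Lemma~1.2]{Bienvenu}.

\begin{lemma}[The singular series]\label{lem:local}
For every $w\in\mathcal G_H$, the system $\Psi_w$ is admissible and
$\prod_\ell\beta_\ell\gg1$.
\end{lemma}

\begin{proof}
If $\ell\mid W$, then \eqref{eq:basic} gives
$\Psi_w(0)\equiv(-1,-1,-1,7,13,1)\pmod\ell$.  These six residues are nonzero,
so $\beta_\ell\ge\ell^{-3}$.

Now let $\ell\nmid W$, so that $\ell\ge7$ and $\ell\nmid e_1e_2e_3$.  We claim
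that none of the six forms has all its coefficients divisible by $\ell$.
Each $p_i$ has constant term $-1$.  Next,
\[
 q_1=e_3w_2p_3-e_2w_3p_2,\qquad
 p_2=c_3n_1-c_1n_3-1,\qquad p_3=c_1n_2-c_2n_1-1.
\]
As $c_1=e_1(z_1+1)$, the constant term of $q_1$ and its coefficients of $n_2$
and $n_3$ are
\[
 z_1,\qquad e_1e_3(z_1+1)w_2,\qquad e_1e_2(z_1+1)w_3.
\]
If $\ell$ divided all three, it would divide the coprime integers $w_2$ and
$w_3$.  Permuting the indices cyclically deals with $q_2$ and $q_3$, and the
claim follows.

Each form thus has at most $\ell^2$ zeros in $\F_\ell^3$, whence
\[
 \beta_\ell\ge(1-6/\ell)(1-1/\ell)^{-6}.
\]
The right side is positive, independent of $w$, and equal to
$1+O(\ell^{-2})$.  Together with Lemma~\ref{lem:complexity}, this proves both
assertions.
\end{proof}

\section{Counting prime points on a plane}\label{sec:primes}

The following is \cite[Proposition~2.1]{Bienvenu} with $d=3$, $t=6$, $A=1$
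and $L=24$.  That result does not require $\Psi$ to be injective.  We write
$\Lambda'(m)=\log m$ if $m$ is prime, and $\Lambda'(m)=0$ otherwise.

\begin{proposition}[Bienvenu]\label{prop:bienvenu}
Fix $B>0$.  Let $\Psi=(\psi_1,\dots,\psi_6):\Z^3\to\Z^6$ be an admissible
system whose coefficients, including the constant terms, are at most
$(\log X)^B$ in absolute value.  Let $\mathcal K\subset[-X,X]^3$ be a convex
body of volume at least $X^3/\log X$ on which every $\psi_i$ is at least
$X^{9/10}$.  Then, as $X\to\infty$,
\[
 \sum_{n\in\mathcal K\cap\Z^3}\prod_{i=1}^6\Lambda'(\psi_i(n))
 =(1+o_B(1))\Vol(\mathcal K)\prod_\ell\beta_\ell,
\]
uniformly in $\Psi$ and $\mathcal K$.
\end{proposition}

For $w\in\mathcal G_H$, let $\mathcal P_w$ be the set of points
$(p,q)\in\Psi_w(\mathcal B_T\cap\Z^3)$ whose six coordinates are prime.

\begin{proposition}[Prime points for one parameter]\label{prop:perplane}
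Let $\tau>0$, let $T$ be sufficiently large in terms of $\tau$, and suppose
that $H\le(\log T)^\tau$.  Then every $w\in\mathcal G_H$ satisfies
\[
 \#\mathcal P_w\gg\frac{HT^2}{(\log T)^6}.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:bienvenu} to $\Psi_w$ with
$\mathcal K=\mathcal B_T$, $X=\lceil2T\rceil$ and $B=2\tau+1$.  The system is
admissible by Lemma~\ref{lem:local}, and its coefficients are $O(H^2)$.  The
cube lies in $[-X,X]^3$ and has volume $\delta^3T^3$.  By \eqref{eq:order},
all six forms lie between $T$ and $T^2$ on it.  The hypotheses therefore
hold, and the weighted sum is $\gg T^3$ by Lemma~\ref{lem:local}.  Each term
is at most $(2\log T)^6$, so there are $\gg T^3/(\log T)^6$ points
$n\in\mathcal B_T\cap\Z^3$ with $\Psi_w(n)\in\mathcal P_w$.

It remains to bound the fibres of $\Psi_w$.  If two integer points $n,n'$
have the same image, then $c\times(n-n')=0$.  Hence $n-n'$ is an integer
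multiple of $c/g$, where $g=\gcd(c_1,c_2,c_3)$.  Now $g\mid462$ by
\eqref{eq:basic}, while $|c_3|\ge500H$ by Lemma~\ref{lem:arch}.  The integer
points of a fibre are thus collinear and at least $H$ apart, so $O(T/H)$ of
them lie in $\mathcal B_T$.  Dividing by this bound completes the proof.
\end{proof}

\begin{lemma}[Disjointness]\label{lem:disjoint}
The sets $\mathcal P_w$, for $w\in\mathcal G_H$, are pairwise disjoint.
\end{lemma}

\begin{proof}
If $(p,q)\in\mathcal P_w\cap\mathcal P_{w'}$, then $(w-w')\times Ep=q-q=0$.
By \eqref{eq:order}, the coordinates $15p_1$ and $31p_2$ of $Ep$ are coprime,
so $w-w'$ is an integer multiple of $Ep$.  Since $|w_1-w_1'|\le H<15p_1$,
that multiple is zero.
\end{proof}

\section{Summing over the planes and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
Define $H$ and $T$ by
\[
 H=(\log Y)^{R+7},\qquad 508\,p_3^*q_3^*\,H^3T^2=\tfrac34Y.
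\]
Then $\log T\sim\frac12\log Y$, so for large $Y$ we may apply
Proposition~\ref{prop:perplane} with $\tau=R+8$.  With \eqref{eq:many} and
Lemma~\ref{lem:disjoint}, it gives
\[
 \#\bigcup_{w\in\mathcal G_H}\mathcal P_w
 \gg\frac{H^3}{(\log H)^3}\cdot\frac{HT^2}{(\log T)^6}
 \gg_R\frac{Y(\log Y)^{R+1}}{(\log\log Y)^3}.
\]
The union therefore has at least $Y(\log Y)^R$ points when $Y$ is large.

By Lemma~\ref{lem:identity} and \eqref{eq:order}, each of these points
satisfies the hypotheses of Lemma~\ref{lem:six}.  It yields a coprime pair
$(u,v)$ such that $(3600u,3600v)$ is a solution and $(u,v)$ is not.  By
Lemma~\ref{lem:arch}, the sum $u+v=508p_3q_3$ is within three per cent of
$\frac34Y$, and so lies in $[Y/2,Y]$.  Finally, $(u,v)$ determines the three
products $p_iq_i$.  As $p_i<q_i$ are primes, it determines $(p,q)$, so
different points give different pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
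Apply Theorem~\ref{thm:cores} with $Y=x/3600$ and with $R+1$ in place of $R$.
This gives $S(x)\gg_Rx(\log x)^{R+1}$ for all large $x$.
\end{proof}

\section{Conclusion}

The solutions $(54000p_1q_1,111600p_2q_2)$ supplied by \eqref{eq:ruling} at a
single scale already outnumber $x(\log x)^R$ for every $R$.  The gain over
$x$ is $H$, up to logarithms, and the restriction of $H$ to powers of
$\log x$ comes only from the coefficient range in Bienvenu's theorem.  Like
Li's argument, ours gives a lower bound and does not determine the true order
of $S(x)$.

\end{document}
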